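\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{{\bf 1}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Maximum of the Periodogram]{Limit Theory for the Maximum of the Periodogram of Heavy Tailed Infinitely Divisible Processes Generated by Conservative Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{periodogram, Fisher's test, infinitely divisible process, conservative flow, Darling--Kac theorem}

\begin{abstract}
The Gumbel law for the maximum of the periodogram is known under finite variance, and it fails for independent heavy tailed observations. We determine the behavior of the maximum for symmetric infinitely divisible processes generated by conservative regenerative flows, such as null recurrent Markov shifts. After self-normalization, the largest ordinates over all Fourier frequencies converge to the classical Poisson process. No moment or tail condition on the L\'evy measure is needed, and the spectrum may have a pole. In particular, Fisher's test has asymptotically exact level for a class of stable white noises. For regularly varying tails we also obtain the limit laws of the unnormalized maximum.
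\end{abstract}

\maketitle

\section{Introduction}

For a stationary process $(X_t,\,t\ge1)$, the basic tool for detecting a hidden periodicity is the periodogram
$$
I_n(\theta)=\frac1n|D_n(\theta)|^2,\qquad D_n(\theta)=\sum_{t=1}^nX_te^{it\theta},
$$
evaluated at $\theta_k=2\pi k/n$, $1\le k\le q=\lfloor (n-1)/2\rfloor$. The test of \citet{F29} rejects white noise when the largest ordinate is too large compared with the average. For i.i.d.\ Gaussian data,
\begin{equation}\label{fisher}
P\Bigl(\frac{\max_{k\le q}I_n(\theta_k)}{q^{-1}\sum_{k\le q}I_n(\theta_k)}-\log q\le x\Bigr)\to\exp(-e^{-x}).
\end{equation}
\citet{DM99} proved this for i.i.d.\ data with a moment of order greater than two, together with a Poisson limit for the largest ordinates. \citet{LL09} extended the Gumbel law, for ordinates divided by the spectral density, to short memory processes with finite variance.

Without a variance the situation changes. \citet{MRS00} studied i.i.d.\ sequences with tail index $\alpha<2$. They found the limit law of the maximum for $\alpha<1$, and a normalization making it tight for $1\le\alpha<2$. In the symmetric case the ratio in \eqref{fisher} is then $o_P(\log n)$, because a few observations carry most of the sum of squares.

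A different family of heavy tailed models consists of the processes
\begin{equation}\label{X}
X_t=\int_E f\circ T^t\,dM,\qquad t=1,2,\dots,
\end{equation}
where $M$ is an infinitely divisible random measure and $T$ is a conservative map preserving an infinite measure. They were introduced by \citet{RS96}, and they have long memory in the sense of \citet{S04}. Their sample autocovariances were studied by \citet{RSX00} and \citet{O16}, and their partial sums by \citet{OS15} and \citet{JOS17}. To our knowledge, the maximum of their periodogram has remained undetermined. Nor do we know of any earlier theorem giving \eqref{fisher} for a stable non-Gaussian process.

We solve this problem for regenerative flows with memory parameter $\beta\in(0,1)$. The classical Poisson and Gumbel limits turn out to hold for \emph{every} symmetric L\'evy measure. Thus two stable white noises with the same marginal law can behave in opposite ways: \eqref{fisher} fails for the independent one and holds for one with long memory. Regeneration is essential to our proof, so we do not cover all the pointwise dual ergodic maps considered by \citet{O16}.

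The starting point is the main idea of that paper. In the series representation of $\sum X_t^2$, only the diagonal terms matter, and they are governed by a Darling--Kac theorem for orbits conditioned to enter a fixed set by time $n$. We insert a character into this diagonal sum, and show that the result is, to leading order, the conditional covariance function of the whole Fourier transform. The new step is to condition on the durations of blocks of cycles. This freezes the diagonal sum and makes the blocks independent, while removing almost none of their variance.

Several standard devices also enter. These are martingale approximation of Fourier transforms (\citet{PW10}), the comparison method of \citet{B64}, and Lindeberg's method in high dimensions (\citet{C06}, \citet{CCK13}). High-dimensional Gaussian approximation was applied to periodograms of finite variance data by \citet{CCH20}.

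Section 2 describes the flows. Section 3 states the theorems and gives three examples. Section 4 collects the lemmas, and Section 5 completes the proofs. We write $\Rightarrow$ for weak convergence, $RV_\gamma$ for regular variation with index $\gamma$, $f_t=f\circ T^t$, and $\widehat\gamma_n(0)=n^{-1}\sum_{t\le n}X_t^2$. Positive constants $c,C$ may change from line to line.

\section{Ergodic Theoretical Notions}

A \emph{cycle} is a pair $(\xi,F)$, where $\xi$ is a positive integer and $F=(F(u),\,0\le u<\xi)$ is a real vector. Let $\omega=((\xi_m,F_m),\,m\ge0)$ be an i.i.d.\ sequence of cycles with law $P$. Put
$$
E=\{(\omega,u):0\le u<\xi_0\},\qquad \mu=P\times\text{counting measure},\qquad f(\omega,u)=F_0(u).
$$
The map $T$ sends $(\omega,u)$ to $(\omega,u+1)$ if $u+1<\xi_0$. Otherwise it deletes the first cycle and resets $u$ to $0$. This is a tower over a Bernoulli shift. It is conservative, ergodic and measure preserving, and its base $A=\{u=0\}$ is a Darling--Kac set; see \citet{A97}. We call $(T^t)$ a \emph{regenerative flow}.

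The first entrance time to $A$ is $\varphi=\xi_0-u$, and the successive visits occur at $\tau_m=\varphi+\xi_1+\dots+\xi_m$, $m\ge0$. Define
$$
w_n=\mu(\varphi\le n)=E\min(\xi,n),\qquad \chi(\theta)=Ee^{i\theta\xi},\qquad N=\sum_{u<\xi}|F(u)|,
$$
and $E_n=\bigcup_{t=1}^nT^{-t}(A\cup\{f\ne0\})$. We assume:
\begin{itemize}
\item[(A1)] $P(\xi>\cdot)\in RV_{-\beta}$ for some $0<\beta<1$, and $|\chi(\theta)|<1$ for $0<\theta<2\pi$.
\item[(A2)] $Ee^{cN}<\infty$ for some $c>0$.
\item[(A3)] $\mu(E_n)\sim w_n$. This is automatic if $f$ is supported by $A$.
\end{itemize}

Let $a(x)=1/P(\xi>x)$ and $a_n=a(n)$. Then $(a_n)\in RV_\beta$ and $(w_n)\in RV_{1-\beta}$. For $0<\theta\le\pi$ and $1\le k\le n/2$,
\begin{equation}\label{chi}
1-\Rea\chi(\theta)\ge \frac{c}{a(1/\theta)},\qquad 1-|\chi(\theta)|\ge c\theta^2,\qquad a(1/\theta_k)\le Ca_nk^{-\beta/2}.
\end{equation}
For small $\theta$, the first bound comes from the event $\{1<\theta\xi\le2\}$. The second comes from $1-|\chi|^2=E[1-\cos\theta(\xi_1-\xi_2)]$. Both extend to $(0,\pi]$ by (A1). The third is Potter's bound.

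Let $\mu_n=\mu(\cdot\cap E_n)/\mu(E_n)$. Under $\mu_n$, the cycles with $m\ge1$ remain i.i.d.\ and independent of $(\xi_0,F_0,u)$. By (A3), $\varphi/n\Rightarrow Q_\beta$, where $P(Q_\beta\le x)=x^{1-\beta}$ on $[0,1]$. With $L(x)=\#\{m\ge0:\tau_m\le x\}$, the functional Darling--Kac theorem (\citet{B71}; see also \citet{OS15}, Theorem 6.1) therefore gives
\begin{equation}\label{DK}
\frac{L(nx)}{a_n}\Rightarrow\Lambda(x)=\frac{M_\beta((x-Q_\beta)_+)}{\Gamma(1-\beta)}\quad\text{in }D[0,1].
\end{equation}
Here $M_\beta$ is the inverse of a standard $\beta$-stable subordinator, independent of $Q_\beta$. The process $\Lambda$ is continuous, and $\Lambda(1)>0$ a.s.

Finally, for $\theta\notin2\pi\mathbb Z$ set
$$
H(\theta)=\sum_{u<\xi}F(u)e^{iu\theta},\qquad h(\theta)=\frac{EH(\theta)}{1-\chi(\theta)},\qquad
\psi(\theta)=H(\theta)+h(\theta)(e^{i\theta\xi}-1).
$$
Then $E\psi(\theta)=0$. The continuous function $s(\theta)=E|\psi(\theta)|^2$ plays the role of a spectral density:
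\begin{equation}\label{spec}
s(\theta)=E|H|^2+2\Rea\bigl(h\,E[\overline He^{i\theta\xi}]\bigr)=\lim_{r\uparrow1}\sum_{l\in\mathbb Z}r^{|l|}\mu(f\cdot f_{|l|})e^{il\theta}.
\end{equation}
The first equality follows by expanding the square. The second follows by separating the pairs of times in the same cycle from those in different cycles. Thus $s/\mu(f^2)$ is the spectral density of the sequence $\mu(f\cdot f_l)/\mu(f^2)$, which \citet{O16} found as the limit of the sample autocorrelations. Our last assumption is
\begin{itemize}
\item[(A4)] $\inf_{0<\theta\le\pi}s(\theta)>0$.
\end{itemize}

\section{Limit Theorems on the Periodogram}

Let $M$ be a symmetric infinitely divisible random measure on $E$ with
$$
Ee^{ivM(B)}=\exp\Bigl\{-\mu(B)\int_{\mathbb R}(1-\cos vx)\,\rho(dx)\Bigr\},\qquad\mu(B)<\infty,
$$
where $\rho\neq0$ is a symmetric L\'evy measure. Since $f\in L^2(\mu)$ has support of finite measure, \eqref{X} defines a stationary process. By \citet{R90},
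\begin{equation}\label{series}
(X_t)_{t\le n}\stackrel d=\Bigl(\sum_j\epsilon_jx_jf_t(V_j)\Bigr)_{t\le n}.
\end{equation}
Here $x_1\ge x_2\ge\cdots$ are the points of a Poisson process on $(0,\infty)$ with intensity $2\mu(E_n)\rho$. The $\epsilon_j$ are i.i.d.\ fair signs, the $V_j$ are i.i.d.\ with law $\mu_n$, and the three sequences are independent.

\begin{theorem}\label{main}
Assume (A1)--(A4), let $\rho$ be any nonzero symmetric L\'evy measure, and put
$$
J_{n,k}=\frac{\mu(f^2)}{s(\theta_k)}\,\frac{I_n(\theta_k)}{\widehat\gamma_n(0)}.
$$
Then the point process $\sum_{k=1}^q\delta_{(\theta_k,\,J_{n,k}-\log q)}$ converges weakly on $[0,\pi]\times(-\infty,\infty]$ to a Poisson process $\Pi$ with intensity $\pi^{-1}d\theta\,e^{-x}dx$. In particular,
$$
P\Bigl(\max_{k\le q}J_{n,k}-\log q\le x\Bigr)\to\exp(-e^{-x}),\qquad x\in\mathbb R.
$$
The same holds with $q^{-1}\sum_{k\le q}I_n(\theta_k)$ in place of $\widehat\gamma_n(0)$.
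\end{theorem}

The tails of $\rho$ reappear when the self-normalization is removed. Let $(\Gamma_j)$ be the arrival times of a unit rate Poisson process, and let $(\Lambda_j)$ be i.i.d.\ copies of $\Lambda$. These are independent of each other and of $(\epsilon_j)$.

\begin{theorem}\label{raw}
Assume (A1)--(A4) and $\rho(\cdot,\infty)\in RV_{-\alpha}$, $0<\alpha<2$. Choose $b_n$ with $2w_n\rho(b_n,\infty)\to1$.

(i) If $s$ is bounded, then
$$
\frac{n}{a_nb_n^2\log n}\max_{k\le q}I_n(\theta_k)\Rightarrow\Bigl(\sup_{0<\theta\le\pi}s(\theta)\Bigr)\sum_j\Gamma_j^{-2/\alpha}\Lambda_j(1),
$$
a positive $\alpha/2$-stable random variable.

(ii) If $\mu(f)\ne0$, then
$$
\frac{n}{a_n^2b_n^2}\max_{k\le q}I_n(\theta_k)\Rightarrow\mu(f)^2\sup_{k\ge1}\Bigl|\sum_j\epsilon_j\Gamma_j^{-1/\alpha}\int_0^1e^{2\pi ikx}\,d\Lambda_j(x)\Bigr|^2<\infty.
$$
\end{theorem}

\begin{example}
Consider an irreducible null recurrent Markov chain on $\mathbb Z$, with invariant measure $m$, whose return time $\xi$ to $0$ satisfies (A1). Let $g$ have finite support, and let $F$ list the values of $g$ along an excursion from $0$. Then \eqref{X} is the process generated by the Markov shift, as in \citet{RSX00}, with kernel $g$ evaluated at the current state.

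Put $S=\{0\}\cup\{g\ne0\}$. The number of visits to $S$ in an excursion has a geometric tail, which gives (A2). The Markov property at the first visit to $S$ gives, for every $r$,
$$
\mu(E_n)-w_n\le r\,m(S)+\mu(E_n)\max_{z\in S}P_z(\text{no visit to $0$ by time }r).
$$
This proves (A3). For $g=\one_{\{0\}}$ we have $s=(1-|\chi|^2)/|1-\chi|^2>0$. By \eqref{chi} and the bound $|1-\chi(\theta)|\le E\min(2,\theta\xi)\le C/a(1/\theta)$, this function tends to infinity at $0$. Hence (A4) holds, and Theorems \ref{main} and \ref{raw}(ii) apply.
\end{example}

\begin{example}\label{white}
Let $F(0)$ be a fair sign independent of $\xi$, and let $F(u)=0$ for $u\ge1$. Then $h=0$ and $s=\mu(f^2)=1$. Under (A1), Theorem \ref{main} is exactly \eqref{fisher}. Taking $M$ symmetric $\alpha$-stable gives, for every $0<\alpha<2$, a stable white noise for which Fisher's test has asymptotically exact level.
\end{example}

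\begin{example}
Conservativity alone is not enough. In Example \ref{white}, let $M$ be $\alpha$-stable with $\alpha<1$, but take $P(\xi>\cdot)$ slowly varying with $a_n=o(\log n)$. The triangle inequality in \eqref{series} gives $\sup_\theta|D_n(\theta)|=O_P(a_nw_n^{1/\alpha})$. By Theorem 3.1 of \citet{O16}, $\sum_{t\le n}X_t^2$ has exact order $a_nw_n^{2/\alpha}$. Hence $\max_kJ_{n,k}=O_P(a_n)=o_P(\log n)$, and the condition $\beta>0$ cannot simply be dropped.
\end{example}

\section{Important Ingredients}

In \eqref{series}, $\sum x_j^2$ is finite, and it is positive with probability tending to one. The statistics $J_{n,k}$ are scale invariant. After conditioning on $(x_j)$, it therefore suffices to prove Theorem \ref{main} for
\begin{equation}\label{det}
X_t=\sum_j\epsilon_jy_jf_t(V_j),\qquad y_j\ge0,\quad\sum_jy_j^2=1,
\end{equation}
with arbitrary deterministic weights, which may depend on $n$. We work with \eqref{det} until the proof of Theorem \ref{raw}. No constant depends on the weights. A quantity defined for one orbit with law $\mu_n$ receives the subscript $j$ when it is evaluated at $V_j$.

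Write $Z\prec z_n$ if $\|Z\|_p\le C_{p,\delta}n^\delta z_n$ for all $p\ge1$ and $\delta>0$, uniformly in any other parameters. This relation is preserved by maxima over $n^{O(1)}$ parameters. If $Z\prec z_n$ is a function of one orbit, then the inequalities of Minkowski and Khintchine give
\begin{equation}\label{khin}
\sum_jy_j^2Z_j\prec z_n,\qquad\sum_j\epsilon_jy_jZ_j\prec z_n.
\end{equation}

We also use the following consequence of Theorem 21.1 in \citet{Bu73} and Wald's identity. Let $\eta_m$ be adapted, identically distributed, centered and independent of the past. Let $|v_m|\le1$ be predictable, and let $S$ be a stopping time. Then, for $p\ge2$,
\begin{equation}\label{burk}
\Bigl\|\sum_{m=1}^Sv_m\eta_m\Bigr\|_p\le C_p\bigl(\|\eta_1\|_2\|S\|_p^{1/2}+\|\eta_1\|_p(ES)^{1/p}\bigr).
\end{equation}

The variable $L=L(n)=\min\{m:\tau_m>n\}$ is a stopping time. It is at most the index of the first cycle $m\ge1$ longer than $n$, so $EL\le a_n$ and $\|L\|_p\le C_pa_n$. The two incomplete cycles contribute at most
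$$
N_*=N'+\max_{1\le m\le L}N_m,\qquad N'=\sum_{1\le t\le n,\ t<\tau_0}|f_t|.
$$
We have $N_*\prec1$. Indeed, $E\max_{1\le m\le L}N_m^p\le a_nEN^p$ for every $p$. Also $N'\le N_0$, and the sum of $N'$ over the levels $u$ is at most $nN_0$. Hence $E[(N')^p;N_0>n^\delta]\le nE[N^p;N>n^\delta]/\mu(E_n)\to0$.

The central objects are the diagonal sum and its twisted version:
$$
R(\theta)=\sum_{m<L}e^{i\theta\tau_m},\qquad\Delta_n=\sum_jy_j^2L_j,\qquad r_n(l)=\frac1{\Delta_n}\sum_jy_j^2R_j(\theta_l).
$$
Let $|l|_n$ denote the distance from $l$ to $n\mathbb Z$.

\begin{lemma}\label{corr}
For every $\delta>0$ there is $K>1$ such that, for all large $n$, the following holds with probability at least $1-\delta$:
\begin{equation}\label{good}
\frac{a_n}K\le\Delta_n\le Ka_n,\qquad |r_n(l)|\le\min\bigl(1-K^{-1},\,K|l|_n^{-\beta/8}\bigr)\ \text{ for all }l\notin n\mathbb Z.
\end{equation}
\end{lemma}

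\begin{proof}
The upper bound on $\Delta_n$ is Markov's inequality. For $Z\ge0$, the same inequality applied to $\sum y_j^2\one_{\{Z_j<x\}}$ gives
\begin{equation}\label{small}
P\Bigl(\sum_jy_j^2Z_j<x/2\Bigr)\le2P(Z<x).
\end{equation}
Taking $Z=L/a_n$ and using \eqref{DK} proves the lower bound.

Let $1\le l\le n/2$ and $\chi=\chi(\theta_l)$. Telescoping gives
$$
(1-\chi)R(\theta_l)=\sum_{m<L}e^{i\theta_l\tau_m}(e^{i\theta_l\xi_{m+1}}-\chi)+e^{i\theta_l\tau_0}-e^{i\theta_l\tau_L}.
$$
The increments are bounded by $2$ and have variance at most $2|1-\chi|$. By \eqref{chi}, $a_n|1-\chi|\ge cl^{\beta/2}$. So \eqref{burk} yields
$$
\|R(\theta_l)\|_p\le C_p(a_n/|1-\chi|)^{1/2}\le C_pa_nl^{-\beta/4}.
$$
Taking $p>8/\beta$ and summing over $l$, we see that $\max_ll^{\beta/8}|R(\theta_l)|/a_n$ has bounded mean. This proves the power bound on $r_n$, and so $|r_n(l)|\le1/2$ for $|l|_n>l_0$, with $l_0$ depending only on $\delta$.

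For each of the remaining $l$, \eqref{DK} gives
$$
\frac{L-|R(\theta_l)|}{a_n}\Rightarrow\Lambda(1)-\Bigl|\int_0^1e^{2\pi ilx}d\Lambda(x)\Bigr|.
$$
The limit is positive, since $d\Lambda$ is nonzero and has no atoms. Now apply \eqref{small} again, and enlarge $K$.
\end{proof}

Put $\zeta(\theta)=\psi(\theta)/\sqrt{s(\theta)}$, so that $E\zeta=0$ and $E|\zeta|^2=1$. By (A4), $|h|\,\|e^{i\theta\xi}-1\|_2\le\sqrt s+\|N\|_2\le C\sqrt s$. Together with \eqref{chi}, this gives
\begin{equation}\label{zeta}
\frac{|h(\theta)|}{\sqrt{s(\theta)}}\le Ca(1/\theta)^{1/2},\qquad|\zeta(\theta)|\le C\bigl(N+a(1/\theta)^{1/2}\bigr),\qquad0<\theta\le\pi.
\end{equation}
The Fourier transform of a block of $d$ cycles has variance $d$. The next lemma shows that the duration of the block accounts for only a bounded part of it.

\begin{lemma}\label{block}
Let $Y=\sum_{m=0}^{d-1}e^{i\theta(\xi_1+\dots+\xi_m)}\zeta_{m+1}(\theta)$ and $U=\xi_1+\dots+\xi_d$. Then $E|E(Y\mid U)|^2\le C\theta^{-4}$ for all $d\ge1$ and $0<\theta\le\pi$.
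\end{lemma}

\begin{proof}
Let $\varpi$ be an independent uniform permutation of the $d$ cycles, and let $Y^\varpi$ be the value of $Y$ after permuting. Averaging over $\varpi$ is the orthogonal projection onto symmetric functions of the cycles. Since $U$ is symmetric, $E|E(Y\mid U)|^2\le E[Y\overline{Y^\varpi}]$.

Fix $\varpi$ and consider the product of the $m$th term of $Y$ and the conjugate of the $m'$th term of $Y^\varpi$. Put $B=\{1,\dots,m\}$ and $B'=\varpi\{1,\dots,m'\}$. The expectation factorizes over cycles. The cycles $m+1$ and $\varpi(m'+1)$ together give a factor of modulus at most $1$. Any other cycle gives $\chi$ or $\overline\chi$ if it lies in $B\triangle B'$, and $1$ otherwise. With $\varrho=\max(1/2,|\chi(\theta)|)$, the expectation thus has modulus at most $4\varrho^{|B\triangle B'|}$.

Sum over $0\le m,m'\le d$. A uniform subset whose size is uniform on $\{0,\dots,d\}$ is a Bernoulli$(p)$ subset with $p$ uniform on $[0,1]$. Therefore
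$$
|E[Y\overline{Y^\varpi}]|\le4(d+1)^2\int_0^1\!\!\int_0^1\bigl(1-(1-\varrho)(p+p'-2pp')\bigr)^d\,dp\,dp'.
$$
We have $p+p'-2pp'\ge\frac12\{\min(p,1-p)+\min(p',1-p')\}$, so the integral is at most $16/((1-\varrho)d)^2$. Finally, $1-\varrho\ge c\theta^2$ by \eqref{chi}.
\end{proof}

\begin{lemma}\label{poisson}
Let $\cK\subset\{1,\dots,q\}$ with $\#\cK\sim q$. Let $W=\sum_\nu\Xi_\nu$ be an $L^2$-convergent sum of independent centered vectors in $\mathbb C^{\cK}$. Suppose that, for fixed $c\in(0,1]$ and $K>1$, and all $k,k'\in\cK$,
\begin{gather*}
\sum_\nu E\|\Xi_\nu\|_\infty^3\le n^{-c},\qquad\bigl|E|W_k|^2-1\bigr|\le n^{-c},\qquad|EW_kW_{k'}|\le n^{-c},\\
|EW_k\overline W_{k'}|\le\min(1-K^{-1},K|k-k'|^{-c})+n^{-c}\quad(k\ne k').
\end{gather*}
Then $\sum_{k\in\cK}\delta_{(\theta_k,\,|W_k|^2-\log q)}\Rightarrow\Pi$.
\end{lemma}

\begin{proof}
Let $\ell=\log n$ and $\Phi(x)=1/(1+e^{-x})$. Call $\one_I(\theta)\Phi(\lambda(x-x_0))$ a test function when $I$ is an interval, $\lambda\ge2$ and $x_0\in\mathbb R$. Let $g$ be a finite combination of test functions with nonnegative coefficients, and put
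$$
g_k(z_k)=g(\theta_k,|z_k|^2-\log q),\qquad\Psi(z)=\exp\Bigl\{-\sum_kg_k(z_k)\Bigr\}.
$$
The first three derivatives of $\Phi$ are bounded by $C\Phi(1-\Phi)$. Hence the real partial derivatives of $g_k$ of order $r\le3$ are bounded by $C\ell^{r/2}g_k$. Since $x^re^{-x}$ is bounded on $[0,\infty)$, the absolute values of all partial derivatives of $\Psi$ of order $r$ sum to at most $C\ell^{r/2}$.

Replace the $\Xi_\nu$, one at a time, by Gaussian vectors $\Xi'_\nu$ with the same real covariances. We have $E\|\Xi'_\nu\|_\infty^3\le C\ell^{3/2}E\|\Xi_\nu\|_\infty^3$. By Taylor's formula, $G=\sum\Xi'_\nu$ satisfies
$$
|E\Psi(W)-E\Psi(G)|\le C\ell^3n^{-c}.
$$

Let $m=\lceil\ell^{2/c}\rceil$. Let $G^*$ be a circularly symmetric complex Gaussian vector whose covariance is the correlation matrix of $W$, multiplied entrywise by $(1-|k-k'|/m)_+$. This product is positive semidefinite by Schur's theorem. The real covariances of $G$ and $G^*$ differ by $O(m^{-c}+n^{-c})=O(\ell^{-2})$. Gaussian interpolation along $\sqrt x\,G+\sqrt{1-x}\,G^*$, with $G$ and $G^*$ independent, gives
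$$
|E\Psi(G)-E\Psi(G^*)|\le C\ell\cdot\ell^{-2}.
$$

The sequence $G^*$ is $m$-dependent, and each $|G_k^*|^2$ is standard exponential. For $k\ne k'$ and large $n$, the sum $|G_k^*|^2+|G_{k'}^*|^2$ is stochastically dominated by $2-1/(2K)$ times a Gamma$(2)$ variable. So, for fixed $x$ and $v=\log q-x$, there is $c'>0$ with
$$
\sum_{0<|k-k'|\le m}P(|G^*_k|^2>v,\,|G^*_{k'}|^2>v)+\sum_{|k-k'|\le m}e^{-2v}=O(mn^{-c'}).
$$
By Theorem 2 of \citet{AGG89}, a constant multiple of this sum bounds the total variation error in the Poisson approximation of the counts in disjoint rectangles above level $-x$. The points below $-x$ contribute at most $Ce^{-x}$ to $E\sum g_k(G_k^*)$. Consequently $E\Psi(G^*)$, and hence $E\Psi(W)$, converges to $Ee^{-\Pi(g)}$.

Thus the integrals of finitely many test functions converge jointly in law. Every continuous function with compact support in $[0,\pi]\times(-\infty,\infty]$ lies within $\delta\Phi(2x)$ of a real combination of test functions, for any $\delta>0$. To see this, use step functions in $\theta$, write a smooth function of $x$ as an integral of indicators of half-lines, and take $\lambda$ large. The integrals of $\Phi(2x)$ are tight, so the lemma follows.
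\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{raw}}

The proof has three parts. Proposition \ref{diag} replaces the sample variance by the diagonal sum. Proposition \ref{edge} disposes of the frequencies near $0$ and $\pi$. Proposition \ref{bulk} puts the remaining frequencies in the setting of Lemma \ref{poisson}.

\begin{proposition}\label{diag}
For some $c>0$, we have $\sum_{t\le n}X_t^2=\mu(f^2)\Delta_n(1+O_P(n^{-c}))$ and $q^{-1}\sum_{k\le q}I_n(\theta_k)=\widehat\gamma_n(0)(1+O_P(n^{-c}))$.
\end{proposition}

\begin{proof}
Expand the square in \eqref{det}. For one orbit,
$$
\sum_{t\le n}f_t^2-\mu(f^2)L=\sum_{m=1}^L\Bigl(\sum_uF_m(u)^2-\mu(f^2)\Bigr)+O(N_*^2)\prec a_n^{1/2}
$$
by \eqref{burk}. So the diagonal part differs from $\mu(f^2)\Delta_n$ by a term $\prec a_n^{1/2}$.

Since $|E[f_t(V_1)f_{t'}(V_1)]|\le\mu(f^2)/\mu(E_n)$, the second moment of the off-diagonal part is at most
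$$
2\sum_{t,t'\le n}\bigl(E[f_t(V_1)f_{t'}(V_1)]\bigr)^2\le\frac{2\mu(f^2)}{\mu(E_n)}E\Bigl(\sum_{t\le n}|f_t(V_1)|\Bigr)^2\le n^{o(1)}\frac{a_n^2}{w_n}.
$$
The last step uses $\sum_{t\le n}|f_t|\prec a_n$. Lemma \ref{corr} now gives the first claim.

By \eqref{khin}, $I_n(0)$ and $I_n(\pi)$ are $\prec a_n^2/n$. The second claim follows from Parseval's identity $\sum_{k=0}^{n-1}I_n(\theta_k)=\sum_{t\le n}X_t^2$ and the symmetry $I_n(\theta_k)=I_n(\theta_{n-k})$.
\end{proof}

The terms involving $h$ telescope in $\sum_{m<L}e^{i\theta\tau_m}\psi_{m+1}(\theta)$. By \eqref{zeta},
\begin{equation}\label{mart}
\frac{D_n(\theta_k)}{\sqrt{s(\theta_k)}}=W_k+\sum_j\epsilon_jy_je_{j,k},\qquad
W_k=\sum_j\epsilon_jy_j\sum_{m<L_j}e^{i\theta_k\tau_{j,m}}\zeta_{j,m+1}(\theta_k),
\end{equation}
where $e_{j,k}$ is a function of $V_j$ with $|e_{j,k}|\le C(N_{*,j}+a(1/\theta_k)^{1/2})$. Put $\kappa_k=|2k|_n=\min(2k,n-2k)$. Each value of $\kappa_k$ occurs at most twice.

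\begin{proposition}\label{edge}
For every $\gamma\in(0,1)$, the variables
$$
\max_{k\le q}\Bigl\{\frac{|D_n(\theta_k)|}{\sqrt{s(\theta_k)\Delta_n}}-\sqrt{(1+\gamma)\log\kappa_k}\Bigr\}
$$
are bounded above in probability.
\end{proposition}

\begin{proof}
By Khintchine's inequality and \eqref{chi}, the remainder in \eqref{mart} has $L^p$ norm at most $C_p\sqrt{a_n}(n^{-\beta/4}+k^{-\beta/4})$. Taking $p$ large shows that its maximum over $k$ is $O_P(\sqrt{a_n})$. Also $E|W_k|^2=EL\le a_n$. It therefore suffices to treat $W_k$ for $\kappa_k\ge\kappa^0$, on the event \eqref{good}, where the constant $\kappa^0$ is as large as we wish.

Write $\mathfrak a=a(1/\theta_k)^{1/2}\ge1$ and $\zeta=\zeta(\theta_k)$. Use \eqref{zeta} and (A2), and split according to whether $N\le\mathfrak a$. This gives $E|\zeta|^3e^{\lambda|\zeta|}\le C\mathfrak a$ whenever $0\le\lambda\mathfrak a\le c_0$, for a small constant $c_0$. Taylor's formula then yields, for $|z|=1$ and $0\le y\le1$,
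$$
Ee^{\lambda y\Rea(z\zeta)}\le\exp\Bigl\{\frac{\lambda^2y^2}4\bigl(1+\Rea(z^2E\zeta^2)+C\lambda\mathfrak a\bigr)\Bigr\}.
$$
Apply this successively to the cycles of the $j$th orbit, with $z$ replaced by $\epsilon_jze^{i\theta_k\tau_{j,m}}$, and stop at $L_j$. Multiply over the independent orbits and use Fatou's lemma. Since $|E\zeta^2|\le1$, we obtain
\begin{equation}\label{super}
E\exp\Bigl\{\lambda\Rea(zW_k)-\frac{\lambda^2\Delta_n}4\bigl(1+|r_n(2k)|+C\lambda\mathfrak a\bigr)\Bigr\}\le1.
\end{equation}

Fix a small $\delta>0$ and $v\ge a_n/K$. Put $x^2=(1+\gamma/2)\log\kappa_k$ and $\lambda=2x/\sqrt v$. By \eqref{chi}, $\lambda\mathfrak a\le C\sqrt K\,x\kappa_k^{-\beta/4}$. So for large $\kappa^0$ we have $\lambda\mathfrak a\le c_0$, and $|r_n(2k)|+C\lambda\mathfrak a\le\delta$ on \eqref{good}. Then \eqref{super} gives
$$
P\bigl(\Rea(zW_k)>x\sqrt v,\ \Delta_n\le v,\ \eqref{good}\text{ holds}\bigr)\le\kappa_k^{-(1-\delta)(1+\gamma/2)}.
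$$
Choose $\delta$ so that this is summable and $(1+\delta)^3(1+\gamma/2)\le1+\gamma$.

Let $z$ range over a finite set with $\max_z\Rea(zw)\ge|w|/(1+\delta)$ for all $w\in\mathbb C$. Let $v$ range over a geometric grid of ratio $1+\delta$ covering $[a_n/K,Ka_n]$. A union bound shows that, on \eqref{good}, $|W_k|^2\le(1+\gamma)\Delta_n\log\kappa_k$ for all $\kappa_k\ge\kappa^0$, outside an event whose probability tends to zero as $\kappa^0\to\infty$.
\end{proof}

\begin{proposition}\label{bulk}
Let $\gamma_n\to0$, $\cK=\{k\le q:\kappa_k>n^{1-\gamma_n}\}$ and $d=\lceil a_n^{1/6}\rceil$. There are a $\sigma$-field $\cG$, a $\cG$-measurable $\Delta'_n$ with $|\Delta'_n-\Delta_n|\le d$, and a vector $W'=\sum\Xi_{j,\nu}$ whose summands are independent and centered given $\cG$, such that
\begin{gather}
D_n(\theta_k)/\sqrt{s(\theta_k)}-W'_k\prec a_n^{5/12},\qquad k\in\cK,\label{b1}\\
E(W'_k\overline{W'_{k'}}\mid\cG)-\sigma_{k,k'}\Delta_nr_n(k-k')\prec a_n^{5/6},\qquad k,k'\in\pm\cK,\label{b2}\\
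E\sum\|\Xi_{j,\nu}\|_\infty^3\le n^{o(1)}a_n^{4/3}.\label{b3}
\end{gather}
Here $W'_{-k}=\overline{W'_k}$ and $\sigma_{k,k'}=E[\zeta(\theta_k)\overline{\zeta(\theta_{k'})}]$.
\end{proposition}

\begin{proof}
For $k\in\cK$ we have $1/\theta_k\le n^{o(1)}$. Hence $\zeta(\theta_k)\prec1$, and the remainder in \eqref{mart} is $\prec1$.

Divide the cycles $m\ge1$ of one orbit into consecutive blocks of $d$ cycles. Block $\nu\ge0$ starts at time $\tau_{\nu d}$ and has duration $U_\nu=\tau_{(\nu+1)d}-\tau_{\nu d}$. The number of blocks that start by time $n$ is $B=\lceil L/d\rceil$. It is a stopping time for the blocks, and $\|B\|_p\le C_pa_n/d$. Put
$$
Y_\nu(\theta)=\sum_{m=0}^{d-1}e^{i\theta(\tau_{\nu d+m}-\tau_{\nu d})}\zeta_{\nu d+m+1}(\theta),\qquad Y''_\nu=E(Y_\nu\mid U_\nu),\qquad Y'_\nu=Y_\nu-Y''_\nu.
$$
At the frequencies considered, all three are centered, i.i.d.\ in $\nu$, and $\prec d$. By Lemma \ref{block}, $\|Y''_\nu\|_2\le n^{o(1)}$.

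Let $\cG$ be generated by all the $\epsilon_j$, $\tau_{j,0}$ and $U_{j,\nu}$. Define $\Delta'_n=d\sum y_j^2B_j$ and
$$
\Xi_{j,\nu}=\one_{\{\nu<B_j\}}\epsilon_jy_j\bigl(e^{i\theta_k\tau_{j,\nu d}}\,Y'_{j,\nu}(\theta_k)\bigr)_{k\in\cK}.
$$
The starting times and the $B_j$ are $\cG$-measurable. Given $\cG$, the blocks are independent, and each is conditioned only on its own duration. So the $\Xi_{j,\nu}$ are conditionally independent and centered.

For one orbit, completing the last block changes the inner sum of $W_k$ by a term $\prec d$. By \eqref{burk},
$$
\sum_{\nu<B}e^{i\theta_k\tau_{\nu d}}Y''_\nu(\theta_k)\prec(a_n/d)^{1/2}+d.
$$
Now \eqref{khin} gives \eqref{b1}. By Wald's identity and $\sum y_j^3\le1$, the left side of \eqref{b3} is at most $EB\cdot E\max_k|Y'_0(\theta_k)|^3\le n^{o(1)}a_nd^2$. This proves \eqref{b3}.

For \eqref{b2}, put $\vartheta=\theta_k-\theta_{k'}$ and
$$
C_\nu=E\bigl(Y'_\nu(\theta_k)\overline{Y'_\nu(\theta_{k'})}\mid U_\nu\bigr),\qquad G_\nu=\sum_{m=0}^{d-1}e^{i\vartheta(\tau_{\nu d+m}-\tau_{\nu d})}.
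$$
The conditional covariance in \eqref{b2} equals $\sum_jy_j^2\sum_{\nu<B_j}e^{i\vartheta\tau_{j,\nu d}}C_{j,\nu}$. Orthogonality of martingale differences gives $E[Y_\nu(\theta_k)\overline{Y_\nu(\theta_{k'})}]=\sigma_{k,k'}EG_\nu$. The i.i.d.\ variables $C_\nu-\sigma_{k,k'}G_\nu$ therefore have mean $-E[Y''_\nu(\theta_k)\overline{Y''_\nu(\theta_{k'})}]$, of modulus at most $n^{o(1)}$. They are also $\prec d^2$. Separating the mean and using \eqref{burk},
$$
\sum_{\nu<B}e^{i\vartheta\tau_{\nu d}}(C_\nu-\sigma_{k,k'}G_\nu)\prec\frac{a_n}d+d^2\Bigl(\frac{a_n}d\Bigr)^{1/2}\prec a_n^{5/6}.
$$
Finally, $\sum_{\nu<B}e^{i\vartheta\tau_{\nu d}}G_\nu$ differs from $R(\vartheta)$ by at most $d$. Summing with weights $y_j^2$ proves \eqref{b2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\gamma\in(0,1)$. By Propositions \ref{diag} and \ref{edge}, with probability tending to one,
$$
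\max\{J_{n,k}:\kappa_k\le n^{1-\gamma}\}\le(1-\gamma^2/2)\log n.
$$
By a diagonal argument, this remains true along some $\gamma_n\to0$ with $\gamma_n^2\log n\to\infty$. Define $\cK$ with this sequence. Then $\#\cK\sim q$, and the frequencies outside $\cK$ do not affect the limit of the point process.

Consider the conditional law of $W'/\sqrt{\Delta'_n}$ given $\cG$. We have $|\sigma_{k,k'}|\le1$ and $\sigma_{k,k}=1$. For $k,k'\in\cK$, we also have $|k-k'|_n=|k-k'|$ and $|k+k'|_n>n^{1-\gamma_n}$. Fix $\delta>0$ and take $K$ from Lemma \ref{corr}. By \eqref{good}, \eqref{b2} and \eqref{b3}, this conditional law satisfies the hypotheses of Lemma \ref{poisson} with $c=\beta/10$, with probability at least $1-2\delta$ for large $n$.

Lemma \ref{poisson} holds along every sequence of laws satisfying its hypotheses, hence uniformly over them. Since $\delta$ is arbitrary,
$$
\sum_{k\in\cK}\delta_{(\theta_k,\,|W'_k|^2/\Delta'_n-\log q)}\Rightarrow\Pi.
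$$
In particular $\max_{k\in\cK}|W'_k|^2/\Delta'_n=O_P(\log n)$. The relative errors in \eqref{b1}, in Proposition \ref{diag}, and in replacing $\Delta_n$ by $\Delta'_n$ are polynomially small. Therefore
$$
\max_{k\in\cK}\bigl|J_{n,k}-|W'_k|^2/\Delta'_n\bigr|\stackrel p\to0.
$$
This proves the convergence of the point process, and hence of the maximum. The last assertion follows from the second part of Proposition \ref{diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{raw}]
We return to \eqref{series}. The preceding estimates are uniform in the weights, so they apply with $y_j=x_j/(\sum_{j'} x_{j'}^2)^{1/2}$. By regular variation, $(x_j/b_n)\Rightarrow(\Gamma_j^{-1/\alpha})$ coordinatewise. The convergence holds in $\ell^2$, because Karamata's theorem gives
$$
b_n^{-2}E\sum_jx_j^2\one_{\{x_j\le\delta b_n\}}\to\frac{\alpha}{2-\alpha}\,\delta^{2-\alpha}.
$$

(i) By Proposition \ref{diag}, \eqref{DK} and $EL\le a_n$,
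$$
\frac{\sum_{t\le n}X_t^2}{\mu(f^2)a_nb_n^2}\Rightarrow\sum_j\Gamma_j^{-2/\alpha}\Lambda_j(1).
$$
By Theorem \ref{main}, the maximum of $J_{n,k}/\log n$ over the frequencies in any fixed nondegenerate interval tends to $1$ in probability. Since $s$ is continuous and bounded, $\max_ks(\theta_k)J_{n,k}/\log n\to\sup s$ in probability. Multiplying the two limits proves (i).

(ii) For one orbit, \eqref{burk} gives
$$
\sum_{t\le n}f_te^{it\theta_k}-EH(\theta_k)R(\theta_k)\prec a_n^{1/2},
$$
and $EH(\theta_k)\to\mu(f)$ for fixed $k$. By \eqref{DK}, $a_n^{-1}\sum_{t\le n}f_te^{it\theta_k}$ converges in law, jointly in $k$, to $\mu(f)\int_0^1e^{2\pi ikx}d\Lambda(x)$. It is also bounded in $L^2$. Given $(x_j)$, the terms $j>j_0$ of $D_n(\theta_k)/(a_nb_n)$ thus have second moment at most $C\sum_{j>j_0}x_j^2/b_n^2$. Truncating at $j_0$ proves the asserted convergence for the maximum over $k\le k_0$, for every fixed $k_0$.

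For the remaining frequencies, the definition of $\psi$ and \eqref{chi} give
$$
s(\theta_k)\le C+C/|1-\chi(\theta_k)|\le Ca_nk^{-\beta/2}.
$$
By Proposition \ref{edge} and Lemma \ref{corr},
$$
\max_{k\le q}\frac{k^{\beta/2}}{\log(2k)}\,\frac{|D_n(\theta_k)|^2}{a_n^2b_n^2}=O_P(1).
$$
So the frequencies $k>k_0$ are negligible as $k_0\to\infty$, uniformly in $n$. The same bound shows that the limiting supremum is finite. This proves (ii).
\end{proof}

\end{document}
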